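\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{corB}{Corollary \ref{semi}}
\newtheorem*{thmC}{Theorem \ref{degH}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\maxReg}{maxReg}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\title{Doubly Exponential Regularity of Schubert Tangent Cones via Pipe Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Yong showed that the tangent cones of covexillary Schubert varieties in $GL_n/B$ have Castelnuovo--Mumford regularity $O(n^2)$, and he conjectured the same for all Schubert varieties. We prove that the largest such regularity is doubly exponential: it lies between $2^{2^{cn}}$ and $2^{2^{n^2/2}}$. The lower bound comes from networks of pipes that carry ring elements. It also disproves Yong's conjecture that regularity is semicontinuous in Bruhat order. Using Hafner's count of up-elbows in vexillary bumpless pipe dreams, we further disprove his conjecture that regularity equals the degree of the $h$-polynomial.
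\end{abstract}

\section{Introduction}
The Schubert varieties $X_w=\overline{BwB/B}$, indexed by $w\in S_n$, are the closures of the Borel orbits on the complex flag variety $GL_n/B$. Many measures of their singularities are read from their tangent cones, which have the following explicit description.

For $v\le w$ in Bruhat order, let $R_{v,w}$ be the associated graded ring of the local ring of $X_w$ at $vB/B$. Its Hilbert series is $H_{v,w}(q)/(1-q)^{\ell(w)}$, and $H_{v,w}$ is called the \textbf{$h$-polynomial}. The \textbf{regularity} of a finitely generated graded module $L$ over a polynomial ring is $\Reg L=\max\{j-i:\operatorname{Tor}_i(L,\CC)_j\ne0\}$. Put
\[\maxReg(n)=\max_{v\le w\in S_n}\Reg R_{v,w}.\]

Let $Z^{(v)}$ be the $n\times n$ matrix with a $1$ in each position $(v(j),j)$, zeros above and to the right of each $1$, and distinct variables elsewhere. Let $r^w(s,t)$ count the $1$s in the southwest $s\times t$ corner of the permutation matrix of $w$. The \textbf{Kazhdan--Lusztig ideal} $I_{v,w}$ is generated by the minors of size $r^w(s,t)+1$ in the southwest $s\times t$ corners of $Z^{(v)}$. It is prime of codimension $\binom n2-\ell(w)$, and only the corners in the essential set of $w$ are needed \cite{Fulton,WY}. The lowest degree forms of its elements span an ideal $I^*_{v,w}$, with quotient ring $T_{v,w}$. The ring $R_{v,w}$ is a polynomial ring over $T_{v,w}$, so the two have the same regularity and $h$-polynomial.

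In the cases understood so far, regularity is computed by the degree of a Grothendieck polynomial $\GG_u$ \cite{RRRSW,RRW,PSW}. A \textbf{bumpless pipe dream} (BPD) is a network of pipes in a grid, made of straight, crossing, blank and elbow tiles \cite{LLS}. The elbows joining the left and top edges of a tile are \textbf{up-elbows}. By \cite{Weigandt}, $\GG_u$ is a sum over the BPDs of $u$ with some up-elbows marked. Each blank or marked tile in row $i$ contributes $x_i$, and a term of degree $e$ has sign $(-1)^{e-\ell(u)}$.

Let $c_i$ be the number of $j>i$ with $u(j)<u(i)$. Let $r_i$ be the least number of deletions that turn $u(i),u(i+1),\ldots$ into an increasing sequence starting at $u(i)$. When $u$ is \textbf{vexillary} (avoids $2143$), every BPD has $\ell(u)$ blank tiles, and Hafner found the degree of $\GG_u$ by treating the pipes one at a time.

\begin{theorem}[\cite{Hafner}, Theorems 1.3 and 1.5]\label{hafner}
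Let $u$ be vexillary.
\begin{itemize}
\item[(i)] In a BPD of $u$, pipe $u(i)$ has at most $r_i-c_i$ up-elbows, and some BPD attains all of these bounds.
\item[(ii)] In each nonzero homogeneous component of $\GG_u$, the lexicographically leading monomial for $x_1<x_2<\cdots$ has exponents $e_i$ with $c_i\le e_i\le r_i$.
\end{itemize}
\end{theorem}

\noindent Building on \cite{LY1,LY2,RRW}, Yong proposed the following.

\begin{conjecture}[\cite{Yong}, Conjecture 5.5]\label{cmax}
$\maxReg(n)=\Theta(n^2)$.
\end{conjecture}
\begin{conjecture}[\cite{Yong}, Conjecture 1.2]\label{csemi}
If $u\le v\le w$, then $\Reg R_{u,w}\ge\Reg R_{v,w}$.
\end{conjecture}
\begin{conjecture}[\cite{Yong}, Conjecture 1.1]\label{cdeg}
$\Reg R_{v,w}=\deg H_{v,w}$.
\end{conjecture}

\begin{theorem}[\cite{Yong}, Theorem 1.4 and Proposition 5.6]
All three statements hold when $w$ is restricted to covexillary ($3412$-avoiding) permutations.
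\end{theorem}

\noindent The regularity is also $O(n^2)$ for all matrix Schubert varieties \cite{PSW} and for their skew-symmetric analogues \cite{Chou}. We know of no superquadratic lower bound for $\maxReg(n)$ in the literature. Our main result is that the growth is doubly exponential.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for all large $n$,
\[2^{2^{cn}}\le\maxReg(n)\le 2^{2^{n^2/2}}.\]
\end{theorem}

\noindent Thus Conjecture \ref{cmax} fails, as does every polynomial or singly exponential replacement for it. Conjecture \ref{csemi} fails by the same margin.

\begin{corollary}\label{semi}
For all large $n$, there are $v\le w$ in $S_{2n}$ with $\Reg R_{\mathrm{id},w}\le\binom n2$ and $\Reg R_{v,w}\ge2^{2^{cn}}$.
\end{corollary}

\noindent For Conjecture \ref{cdeg}, we compute both sides on an explicit family.

\begin{theorem}\label{degH}
Let $m\ge5$ and $n=2m+4$. Put $v=2\;1\;(n-2)\;(n-3)\cdots3\;n\;(n-1)$ and $w=w_0s_2s_4\cdots s_{n-2}$. Then $\Reg R_{v,w}=4m+3$ and $\deg H_{v,w}=5m-1$.
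\end{theorem}

The proof of Theorem \ref{degH} applies Theorem \ref{hafner} directly. The proof of Theorem \ref{main} resembles Hafner's in one respect: pipes are followed one at a time, and their elbows are counted while their crossings are not. Our pipes carry ring elements, and the count gives the size $n$ of the permutations.

Several other ingredients are known. The doubly exponential growth originates in the semigroups of Mayr and Meyer \cite{MM}, which Bayer and Stillman applied to syzygies \cite{BS}. Encoding equations by gadgets is in the spirit of \cite{Vakil}. The matrices in Lemma \ref{realize} are flange presentations in the sense of Miller \cite{Miller}, and the comparison of resolutions there is the retract argument of \cite{OHH}. Section 3 pushes forward a Koszul complex as in \cite{Weyman}.

Section 2 constructs the pipe networks and proves Theorem \ref{main} and Corollary \ref{semi}. Section 3 proves Theorem \ref{degH}.

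\section{Networks of Pipes}
Order $\ZZ^2$ coordinatewise, and let $Q$ be a nonzero commutative $\CC$-algebra. A \textbf{diagram} $M$ over $Q$ on a subset of $\ZZ^2$ consists of ranks $d(p)\ge0$ and $d(q)\times d(p)$ matrices $M(p,q)$ for $p\le q$, such that
\[M(p,p)=I,\qquad M(r,q)M(p,r)=M(p,q)\quad(p\le r\le q).\]
A diagram on all of $\ZZ^2$ is given by arrows pointing right and up which make every unit square commute. To the unit square with southwest corner $(i,j)$, attach the number
\[\kappa(i,j)=d(i+1,j)+d(i,j+1)-d(i,j)-d(i+1,j+1).\]
A \textbf{lift} of $M$ on $\cP\subset\ZZ^2$ is a ring map $\theta:\widetilde Q\to Q$ together with a diagram $\varphi$ on $\cP$ over $\widetilde Q$ such that $\theta(\varphi)=M|_\cP$. We require that any element of $\widetilde Q$ whose image is a unit be a unit itself. Write $a\sim b$ if $a,b\in\widetilde Q$ differ by a unit factor.

Our first lemma finds a lift of any diagram inside a Schubert tangent cone.

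\begin{lemma}\label{realize}
Let $M$ be a diagram on $\ZZ^2$ with finite support, let $\cP\subset\ZZ^2$ be finite, and put
\[n=2\sum_{p\in\cP}d(p)+\sum_{i,j}\max(0,-\kappa(i,j)).\]
There are $v\le w$ in $S_n$ and a homogeneous ideal $J$ in a polynomial ring $S$ with at most $n^2$ variables such that
\begin{itemize}
\item[(i)] $\Reg(S/J)\le\Reg T_{v,w}$, and
\item[(ii)] $M$ has a lift on $\cP$ for which $\widetilde Q$ is a localization of $S/J$.
\end{itemize}
\end{lemma}
\begin{proof}
Place $n$ points in the interiors of the unit squares, no two on a common horizontal or vertical line, as follows. For each $p\in\cP$, put $d(p)$ \textbf{sources} in the square with northeast corner $p$ and $d(p)$ \textbf{sinks} in the square with southwest corner $p$. In each square, also put $\max(0,-\kappa)$ \textbf{neutral} points.

The left-right mirror image of this set is the matrix of a permutation $v$. The rows and columns of $Z^{(v)}$ are both indexed by our points. Its $(\alpha,\alpha)$ entry is $1$, its $(\alpha,\beta)$ entry is a variable $z_{\alpha\beta}$ when $\alpha$ is southwest of $\beta$, and all other entries vanish. Each $\xi\in\ZZ^2$ determines a southwest corner $Z_\xi$ of $Z^{(v)}$. Its rows are the points below $\xi$, and its columns are the points to the right of $\xi$. The number $r^v(\xi)$ of $1$s in $Z_\xi$ is the number of points southeast of $\xi$.

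The grid lines cut the matrix into blocks. Add $\kappa$ to the number of points in each block. The results are nonnegative, and the row and column sums are unchanged because $d$ has finite support. Let $w$ be the longest permutation with these numbers of $1$s in the blocks. Then
\[r^w(\xi)-r^v(\xi)=d(\xi),\]
since both sides have second difference $\kappa$ and vanish when $\xi$ is far to the right or far down. As $w$ is longest, its essential set consists of block corners. Hence $v\le w$, and $I_{v,w}$ is generated by the minors of size $r^v(\xi)+d(\xi)+1$ of the matrices $Z_\xi$.

Let $t(\alpha)$ be $0$, $1$ or $2$ according as $\alpha$ is a source, neutral or a sink. Define two gradings by
\[\tau(z_{\alpha\beta})=t(\beta)-t(\alpha),\qquad \lambda(z_{\alpha\beta})=2-\tau(z_{\alpha\beta})\ge0.\]
Let $S$ be generated by the variables with $\lambda=0$, namely those running from a source to a sink. Let $J$ be the image of $I_{v,w}$ in $S$ when the other variables are set to zero.

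Every minor is $\tau$-homogeneous, so $I^*_{v,w}$ is spanned by the lowest forms of $\tau$-homogeneous elements of $I_{v,w}$. Since $\lambda+\tau$ is twice the usual degree, the lowest form of such an element is its part of smallest $\lambda$-degree. Therefore $I^*_{v,w}$ is $\lambda$-homogeneous, and its part of $\lambda$-degree zero is $J$. The part of $\lambda$-degree zero in the minimal free resolution of $T_{v,w}$ is then a free resolution of $S/J$ over $S$. This proves (i).

After the other variables are set to zero, each $1$ in $Z_\xi$ is alone in its row or in its column, so it can be removed by elementary operations. Apart from zero rows and columns, what remains is the matrix $X_\xi$ whose rows are the sources of all $p\le\xi$ and whose columns are the sinks of all $q\ge\xi$. Thus $J$ is generated by the minors of size $d(\xi)+1$ of the matrices $X_\xi$.

For $p\le q$ in $\cP$, let $X(p,q)$ be the $d(q)\times d(p)$ matrix of variables from the sources of $p$ to the sinks of $q$. Send $X(p,q)$ to $M(p,q)$, and send all remaining variables to zero. The image of the transpose of $X_\xi$ factors through $Q^{d(\xi)}$, so this defines a map $\theta:S/J\to Q$. Let $\widetilde Q$ be the localization of $S/J$ at all elements whose image is a unit.

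Each $X(r,r)$ is invertible over $\widetilde Q$. For $p\le r\le q$ in $\cP$, the vanishing of the minors of $X_r$ gives
\[X(p,q)=X(r,q)X(r,r)^{-1}X(p,r).\]
Hence $\varphi(p,q)=X(q,q)^{-1}X(p,q)$ is a lift.
\end{proof}

\noindent We will detect large regularity through torsion.

\begin{lemma}\label{torsion}
Let $J$ be a proper homogeneous ideal in a polynomial ring $S$ with $N$ variables. Put $\rho=\Reg(S/J)$ and $E=(N+1)(\rho+1)^N$. If $g,h$ lie in a localization of $S/J$ and $g^eh=0$ for some $e$, then $g^Eh=0$.
\end{lemma}
\begin{proof}
Clearing denominators, we may work in $S/J$. By the bound on arithmetic degree in \cite[Proposition 3.6]{BM}, for every prime $\mathfrak p$ the largest submodule of finite length in $(S/J)_{\mathfrak p}$ has length at most $(\rho+1)^N$.

Let $V\subset S/J$ consist of the elements killed by a power of $g$, and let $V_r$ be its largest submodule of dimension at most $r$. Each associated prime $\mathfrak p$ of $V_r/V_{r-1}$ has dimension $r$ and contains $g$. Moreover, $(V_r/V_{r-1})_{\mathfrak p}=(V_r)_{\mathfrak p}$ has finite length. So $g^{(\rho+1)^N}$ kills $V_r/V_{r-1}$ at all of its associated primes, and hence kills it. Apply this for $r=0,\ldots,N$.
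\end{proof}

We now define the pieces of a network. Let $A$ be a lattice path with steps right and down. A \textbf{pipe} along $A$ with \textbf{value} $x\in Q$ has a copy of $Q$ at each point of $A$ and of $A+(1,1)$. Arrows within either path are identities, and arrows from $A$ to $A+(1,1)$ are multiplication by $x$. A straight portion thus occupies two adjacent rows or columns, and a \textbf{cross-section} is an arrow between them. Where a horizontal portion of one pipe crosses a vertical portion of another, we take their direct sum.

A horizontal pipe may start or stop at a \textbf{cap}, where both rows are cut off at the same column. A horizontal pipe of value $0$ may also stop at a \textbf{zero cap}, where the upper row extends one step farther right than the lower row.

Pipes meet at two kinds of \textbf{gates}. In the pictures below, the leftmost $Q$ in the bottom row is at $(0,0)$, the symbol $[a,b]$ denotes a diagonal matrix, and unlabeled arrows are identities. Pipes enter from the top and the left, and one pipe leaves to the right. The \textbf{fork} joins three pipes of value $x$:
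\[
\begin{tikzcd}[column sep=3em,row sep=2em]
0 & Q \ar[r,"x"] & Q & & \\
Q \ar[r,"e_2"] & Q^2 \ar[r,"{[x,1]}"] \ar[u,"e_1^T"] & Q^2 \ar[r] \ar[u,"e_1^T"] & Q^2 & \\
Q \ar[r,"e_2"] \ar[u,"x"] & Q^2 \ar[r,"{[x,1]}"] \ar[u,"{[1,x]}"] & Q^2 \ar[r,"{[1,x]}"] \ar[u,"{[1,x]}"] & Q^2 \ar[u] & \\
 & Q \ar[r] \ar[u,"e_1+e_2"] & Q \ar[r,"x"] \ar[u,"xe_1+e_2"] & Q \ar[r] \ar[u,"e_1+e_2"] & Q \\
 & Q \ar[r] \ar[u] & Q \ar[r] \ar[u] & Q \ar[r] \ar[u,"x"] & Q \ar[u,"x"]
\end{tikzcd}
\]
The \textbf{product} joins pipes of values $x$, $y$ and $xy$:
\[
\begin{tikzcd}[column sep=3em,row sep=2em]
0 & Q \ar[r,"x"] & Q & & & \\
Q \ar[r,"e_2"] & Q^2 \ar[r,"{[x,1]}"] \ar[u,"e_1^T"] & Q^2 \ar[r,"e_2^T"] \ar[u,"e_1^T"] & Q \ar[r] & Q & \\
Q \ar[r,"e_2"] \ar[u,"y"] & Q^2 \ar[r,"{[x,1]}"] \ar[u,"{[1,y]}"] & Q^2 \ar[r,"e_2^T"] \ar[u,"{[1,y]}"] & Q \ar[r,"y"] \ar[u,"y"] & Q \ar[u] & \\
 & Q \ar[r,"x"] \ar[u,"e_1+xe_2"] & Q \ar[r] \ar[u,"e_1+e_2"] & Q \ar[r,"y"] \ar[u] & Q \ar[r] \ar[u] & Q \\
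 & Q \ar[r] \ar[u] & Q \ar[r] \ar[u,"x"] & Q \ar[r] \ar[u,"x"] & Q \ar[r] \ar[u,"xy"] & Q \ar[u,"xy"]
\end{tikzcd}
\]
Every unit square in these pieces commutes. Reflecting a fork in the line $i=j$ gives a \textbf{splitter}, with one pipe entering from the top and two leaving, one to the right and one downward.

A \textbf{network} is a diagram with finite support assembled from these pieces. We assume that its gates, caps, elbows and crossings are far apart, and that different pipes stay apart except at gates and crossings. Its \textbf{marked set} $\cP$ consists of the lattice points within distance $10$ of a gate, cap or elbow. Crossings are not marked.

\begin{lemma}\label{gates}
Fix a lift $\varphi$ of a network on its marked set.
\begin{itemize}
\item[(i)] The values of $\varphi$ on the marked cross-sections of a pipe agree up to units. Call any of them the lifted value of the pipe.
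\item[(ii)] A pipe which stops at a zero cap has lifted value $0$.
\item[(iii)] At a product, the outgoing lifted value is a unit times the product of the incoming ones.
\item[(iv)] At a fork or splitter, the three lifted values agree up to units.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $p,p',q,q'\in\cP$ have rank one, with $p\le p'\le q'$ and $p\le q\le q'$. Computing $\varphi(p,q')$ in two ways shows that
\begin{equation}\label{square}
M(p,q)=M(p',q')=1\quad\Longrightarrow\quad\varphi(p,p')\sim\varphi(q,q').
\end{equation}
This applies to two marked cross-sections of a straight portion, however many crossings lie between them. If $A$ turns at $p$, it also compares the nearby cross-sections on either side with $\varphi(p,p+(1,1))$. This gives (i). For (ii), the map from the last lower point to the last upper point factors through a marked point of rank zero. It is also a unit times the lifted value.

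At a gate, write $a=(0,0)$. Let $\tilde x=\varphi((0,4),(1,4))$ and $\tilde y=\varphi((-1,2),(-1,3))$ be the incoming lifted values, and let $\tilde z$ be the outgoing one. At a product, \eqref{square} gives
\[\tilde x\sim\varphi(a,(1,1)),\qquad \tilde y\sim\varphi((2,2),(2,3)),\qquad\tilde z\sim\varphi(a,(3,1)).\]
Compute $\varphi(a,(3,3))$ along the chains
\[a\le(3,1)\le(3,3)\qquad\text{and}\qquad a\le(1,1)\le(2,2)\le(2,3)\le(3,3).\]
All steps other than the three just listed are units, so $\tilde z\sim\tilde x\tilde y$.

At a fork, put $b=(1,2)$ and $b'=(2,3)$, and set
\[\pi=\varphi((-1,2),b),\quad\pi'=\varphi((-1,3),b'),\quad f=\varphi(b,(1,4)),\quad\psi=\varphi(b,b').\]
Their images under $\theta$ are $e_2$, $e_2$, $e_1^T$ and $[1,x]$. We have $\psi\pi=\tilde y\pi'$. We also have $f\pi=0$, since this map factors through the point $(-1,4)$ of rank zero.

Put $\alpha=e_1/(fe_1)$. Then $(\alpha,\pi)$ and $(\psi\alpha,\pi')$ are bases of $\widetilde Q^2$, because both map to $(e_1,e_2)$. Write $\varphi(a,b)=\mu\alpha+\nu\pi$. Here $\theta(\nu)=1$, and $\mu=\varphi(a,(1,4))\sim\tilde x$. Now
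\[\mu\,\psi\alpha+\nu\tilde y\,\pi'=\varphi(a,b')=\varphi((2,1),b')\,\varphi(a,(2,1)).\]
The vector $\varphi((2,1),b')$ maps to $e_1+e_2$, so both of its coordinates in the basis $(\psi\alpha,\pi')$ are units. Since $\varphi(a,(2,1))\sim\tilde z$ by \eqref{square}, comparing coordinates gives $\tilde x\sim\tilde z\sim\tilde y$. The splitter follows by symmetry.
\end{proof}

\noindent The system of equations that we encode is the following.

\begin{lemma}[\cite{MM}]\label{mm}
For each $k\ge1$, there is a commutative monoid with $O(k)$ generators and $O(k)$ defining relations, each equating two nonconstant monomials of degree $O(1)$, with the following property. For $D=2^{2^k}$ and certain distinct generators $\mathsf s,\mathsf f,\mathsf c,\mathsf b$, we have $\mathsf{sc}\equiv\mathsf{fcb}^D$, and these are the only two monomials in their class which are divisible by $\mathsf s$ or by $\mathsf f$.
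\end{lemma}

\begin{thmA}
There is a constant $c>0$ such that $2^{2^{cn}}\le\maxReg(n)\le 2^{2^{n^2/2}}$ for all large $n$.
\end{thmA}
\begin{proof}
Let $Q$ be the algebra of the monoid in Lemma \ref{mm} modulo the ideal $(\mathsf s)$. Then $\mathsf{fcb}^{D-1}\ne0$ in $Q$. Otherwise $\mathsf{fcb}^{D-1}\equiv\mathsf s\mathsf m$ for some monomial $\mathsf m$. This would give $\mathsf{sc}\equiv\mathsf{smb}$, contrary to the lemma.

We build a network over $Q$. For each generator, start a pipe with that value at a cap. Use splitters to obtain one pipe for each of its occurrences in a relation, and one extra pipe for $\mathsf s$. Use products to form the two sides of each relation, and feed the two sides into a fork. Stop the extra pipe for $\mathsf s$ at a zero cap, and stop all remaining pipes at caps. This takes $O(k)$ gates, caps and pipes.

Place the gates and caps far apart along a line of slope $-1$, so that each pipe ends to the southeast of its start. A pipe leaving to the right and entering from the top needs one elbow, as does a pipe leaving downward and entering from the left. Any other pipe needs two elbows. We put its middle segment in a band of rows or columns used by no other pipe, gate or cap. The pipes then meet only at gates and at transversal crossings.

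The marked set has $O(k)$ points, each of rank at most two. Near a straight portion or a crossing, $d$ is a function of $i$ plus a function of $j$, so $\kappa=0$. Thus only the gates, caps and elbows contribute to the integer $n$ of Lemma \ref{realize}. Although there may be quadratically many crossings, we get $n=O(k)$.

Take $v$, $w$, $J$ and the lift from Lemma \ref{realize}. For each generator $\mathsf y$, let $\tilde{\mathsf y}$ be the lifted value of its first pipe, so that $\theta(\tilde{\mathsf y})=\mathsf y$. By Lemma \ref{gates}, these elements satisfy every defining relation up to a unit, and $\tilde{\mathsf s}=0$. It follows that
\[\tilde{\mathsf f}\tilde{\mathsf c}\tilde{\mathsf b}^D\sim\tilde{\mathsf s}\tilde{\mathsf c}=0,\qquad\text{while}\qquad\theta(\tilde{\mathsf f}\tilde{\mathsf c}\tilde{\mathsf b}^{D-1})\ne0.\]
Lemmas \ref{realize} and \ref{torsion} now give
\[2^{2^k}\le(n^2+1)(\Reg R_{v,w}+1)^{n^2}.\]
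Hence $\log_2\log_2\Reg R_{v,w}\ge k-O(\log k)$.

To pass to larger symmetric groups, put
\[v^{[h]}=(v(1)+h)\cdots(v(n)+h)\;h\;(h-1)\cdots1\in S_{n+h},\]
and define $w^{[h]}$ likewise. This changes neither the variables of $Z^{(v)}$ nor the essential minors. So $\maxReg$ is nondecreasing, and the lower bound follows.

For the upper bound, $I_{v,w}$ is generated in degree at most $n$ and has $N\le\binom n2$ variables. There is a term order for which $I_{v,w}$ and $I^*_{v,w}$ have the same initial ideal \cite[Theorem 3.1]{LY1}. By Dub\'e's bound \cite{Dube}, which holds for every term order, this initial ideal is generated in degree at most $\Delta=2(n^2/2+n)^{2^{N-1}}$. The Taylor complex bounds the degrees of its $i$th Betti numbers by $i\Delta$, and these vanish for $i>N$. Since regularity does not decrease on passing to an initial ideal, $\Reg T_{v,w}\le N\Delta$. This is at most $2^{2^{n^2/2}}$ for large $n$.
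\end{proof}

\begin{corB}
For all large $n$, there are $v\le w$ in $S_{2n}$ with $\Reg R_{\mathrm{id},w}\le\binom n2$ and $\Reg R_{v,w}\ge2^{2^{cn}}$.
\end{corB}
\begin{proof}
Choose $v'\le w'$ in $S_n$ attaining $\maxReg(n)$, and put $v=(v')^{[n]}$ and $w=(w')^{[n]}$. Then $\Reg R_{v,w}=\maxReg(n)$. The essential set of $w$ lies in the southwest $n\times n$ corner, and this corner of $Z^{(\mathrm{id})}$ is a generic matrix. So $I_{\mathrm{id},w}$ is the homogeneous ideal of a matrix Schubert variety for some $u\in S_n$. Its quotient has regularity $\deg\GG_u-\ell(u)\le\binom n2$ \cite{RRRSW,PSW}.
\end{proof}

\begin{remark}
Theorem \ref{main} places $\log\log\maxReg(n)$ between constant multiples of $n$ and $n^2$. We do not know its exact order. Reaching $n^2$ by this method would require quadratically many gates at linear cost.
\end{remark}

\section{Regularity and the Degree of the $h$-Polynomial}
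Fix $m\ge5$ and the permutations $v,w$ of Theorem \ref{degH}. With its rows reversed, $Z^{(v)}$ is the following matrix of $2\times2$ blocks, where $A_i$, $B_i$ and $C$ are generic and omitted blocks are zero:
\[\begin{pmatrix}C&B_1&\cdots&B_m&I\\A_1&I&&&\\\vdots&&\ddots&&\\A_m&&&I&\\I&&&&\end{pmatrix}.\]
Put $N_i=B_1A_1+\cdots+B_iA_i$. The essential minors are the leading principal minors of sizes $2,4,\ldots,2m+2$. Taking Schur complements gives
\[I_{v,w}=(\det C,\ \det N_1-\langle C,N_1\rangle,\ \ldots,\ \det N_m-\langle C,N_m\rangle),\]
where $\langle X,X'\rangle=\det(X+X')-\det X-\det X'$.

Let $P=\CC[A_i,B_i]$, which has $8m$ variables. The ring $W=P[C]/I_{v,w}$ has dimension $7m+3$. It is graded by \textbf{weight}, with the variables of $P$ in weight $1$ and the entries of $C$ in weight $2$. Let $W_j\subset W$ be the image of the polynomials of degree at most $j$ in $C$, with $W_{-1}=0$. The degree of a monomial is its weight minus its degree in $C$. Therefore
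\begin{equation}\label{filt}
T:=T_{v,w}=\bigoplus_{j\ge0}W_j/W_{j-1},
\end{equation}
where weight $e$ in the $j$th summand has degree $e-j$.

Let $\mathbb P^4_P$ have homogeneous coordinates $z$ and $C$, with $z$ of weight $0$. Define $Y\subset\mathbb P^4_P$ by $\det C=0$ and the $m$ linear equations $z\det N_i=\langle C,N_i\rangle$. Let $\Phi$ be the $m\times5$ coefficient matrix of the linear equations. Its columns have weights $2,2,2,2,4$. Write $\iota_1,\ldots,\iota_5$ for contraction with these columns, and put
\[L=\Lambda^3P^m\Big/\sum_{a=1}^5\iota_a(\Lambda^4P^m),\]
with generators in weight $8$.

\begin{lemma}\label{cohom}
The scheme $Y$ and its section $Y_\infty=Y\cap\{z=0\}$ are complete intersections. For $j\ge0$, the sheaf $\cO_Y(j)$ has no higher cohomology, and $\Gamma_j=H^0(Y,\cO_Y(j))$ satisfies $W_j\subset\Gamma_j\subset W$. Moreover, $\Gamma_j=W_j$ for $j\ge1$, and $\Gamma_0/W_0\cong L$.
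\end{lemma}
\begin{proof}
The open set $Y\setminus Y_\infty=\operatorname{Spec}W$ has codimension $m+1$. On $Y_\infty$ we have $C\ne0$. For fixed such $C$, the equations $\langle C,B_iA_i\rangle=0$ are nontrivial and involve disjoint variables. So $Y_\infty$ has codimension $m+2$. Both schemes are thus complete intersections, and $z$ is a nonzerodivisor on $Y$. Setting $z=1$ embeds $\Gamma_j$ in $W$, and $W_j$ is the image of $H^0(\mathbb P^4_P,\cO(j))$.

The Koszul resolution of $\cO_Y$ has terms
\[\cK_r=\cO(-r)^{\binom mr}\oplus\cO(-r-1)^{\binom m{r-1}},\qquad0\le r\le m+1,\]
with generators in weight $4r$. Their twists have cohomology only in degrees $0$ and $4$, and $H^4(\cO(e))=0$ unless $e\le-5$. Hence for $j\ge0$ we have $H^4(\cK_r(j))=0$ if $r\le3$, and also if $r=4$ and $j\ge1$. The hypercohomology spectral sequence gives the stated vanishing, together with
\[\Gamma_j/W_j=\operatorname{coker}\big(H^4(\cK_5(j))\to H^4(\cK_4(j))\big).\]
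This is zero for $j\ge1$. For $j=0$, the target is $\Lambda^3P^m\otimes H^4(\cO(-5))$, generated in weight $16-8$. Only the summand $\Lambda^4P^m\otimes H^4(\cO(-6))$ of the source maps to it, and it does so by the five contractions.
\end{proof}

The module $L$ is governed by the two vexillary permutations
\[u_0=1\;2\;3\;(m+1)\;(m+2)\;4\cdots m,\qquad u_1=1\;2\;(m+1)\;3\;(m+2)\;4\cdots m,\]
of lengths $2m-6$ and $2m-5$. Write $K_L(q)/(1-q)^{8m}$ for the Hilbert series of $L$.

\begin{lemma}\label{module}
The module $L$ is Cohen--Macaulay of codimension $2m-6$ over $P$, and
\[K_L(q)=q^2\,(\GG_{u_0}-\GG_{u_1})(1-q^2,1-q^2,1-q^2,1-q^2,1-q^4).\]
\end{lemma}
\begin{proof}
First replace $\Phi$ by a generic $m\times5$ matrix, with polynomial ring $U$, and let $L'$ be the resulting module. Write $[I|abc]$ for the minor in rows $I$ and columns $a,b,c$. Let $J_0$ be the ideal of $4\times4$ minors, and let $J_1$ be generated by $J_0$ and all $[I|123]$. Laplace expansion shows that $e_I\mapsto[I|123]$ defines a surjection $L'\to J_1/J_0$. We claim it is injective.

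Suppose that $\sum f_I[I|123]\in J_0$. Adjoin three generic columns, numbered $6,7,8$, with entries $y_{ia}$. Modulo the prime ideal of $4\times4$ minors of the enlarged matrix,
\[[I|678][I'|123]=[I|123][I'|678],\]
so $g=\sum f_I[I|678]$ lies in that prime. Since $g$ is linear in each new column, it is a $U$-linear combination of products of the following form: a $4\times4$ minor using $s$ new columns, times one entry from each of the other $3-s$ new columns.

Apply the $U$-linear map $y_{i6}y_{j7}y_{k8}\mapsto e_i\wedge e_j\wedge e_k$. It sends $g$ to $6\sum f_Ie_I$. It sends each of the products to a scalar multiple of $\iota_{a_1}\cdots\iota_{a_{4-s}}(\omega)\wedge\eta$, where $\omega$ has degree $4$ and $\eta$ has degree $3-s$. By the Leibniz rule, this element equals $\pm\,\omega\wedge\iota_{a_1}\cdots\iota_{a_{4-s}}(\eta)=0$ in $L'$. The claim follows.

After transposing the matrix, $J_0$ and $J_1$ are the Schubert determinantal ideals of $u_0$ and $u_1$. Their quotients are Cohen--Macaulay of codimensions $2m-6$ and $2m-5$ \cite{Fulton}. Their $K$-polynomials are $\GG_{u_0}$ and $\GG_{u_1}$ evaluated at $x_a=1-q^{d_a}$, where $d_a$ is the weight of column $a$ \cite{KM}. Thus $L'$ has a free resolution of length $2m-6$. It also has the stated $K$-polynomial, the factor $q^2$ accounting for generators in weight $8$ rather than $6$.

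We have $L=L'\otimes_UP$, and the specialized resolution is exact wherever $\Phi$ has rank at least $4$. By the acyclicity criterion \cite{BE}, it remains to show that the locus $\operatorname{rank}\Phi\le3$ has codimension at least $2m-6$ in $\operatorname{Spec}P$.

Up to signs and order, row $i$ of $\Phi$ is $(N_i,\det N_i)$. On our locus, at least $m-3$ rows lie in the span of the preceding rows, and this span has dimension at most $3$. Such a span meets the graph of $\det$ in dimension at most $2$, since $\det$ vanishes on no three-dimensional space of $2\times2$ matrices. So for each such row, the earlier variables confine $B_iA_i=N_i-N_{i-1}$ to a set of dimension at most $2$. The map $(A_i,B_i)\mapsto B_iA_i$ has fibers of dimension $4$, except for dimension $5$ over zero. Each such row therefore imposes at least two conditions on $(A_i,B_i)$, as required.
\end{proof}

\begin{lemma}\label{elbows}
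We have $\deg K_L=6m-4$ and $\Reg L=4m+2$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{hafner}(i). For $u_0$, pipes $1,2,3$ can have $2,2,2$ up-elbows. For $u_1$, they can have $2,2,1$. The other pipes have none. Both Grothendieck polynomials therefore have degree $2m$.

For both permutations, $r_5=c_5=m-3$, and $r_i=0$ for $i>5$. By Theorem \ref{hafner}(ii), each nonzero homogeneous component involves only $x_1,\ldots,x_5$ and has degree exactly $m-3$ in $x_5$. After the substitution of Lemma \ref{module}, the highest power of $q$ thus comes from the monomials of degree $2m$ with $x_5$-exponent $m-3$. Their coefficients are positive in $\GG_{u_0}$ and negative in $\GG_{u_1}$, so nothing cancels. Hence
\[\deg K_L=2+2(2m+m-3)=6m-4.\]
Since $L$ is Cohen--Macaulay, $\Reg L=\deg K_L-(2m-6)=4m+2$.
\end{proof}

\begin{thmC}
For the permutations above, $\Reg R_{v,w}=4m+3$ and $\deg H_{v,w}=5m-1$.
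\end{thmC}
\begin{proof}
By Lemma \ref{cohom}, the weight series of $\Gamma_j$ for $j\ge0$ is the alternating sum of the series of $H^0(\cK_r(j))$ and $H^4(\cK_r(j))$. Substitute this into \eqref{filt}. There are three contributions.
\begin{itemize}
\item The $H^0$ terms contribute $(1-q^2)(1-q^3)^m/(1-q)^{8m+4}$.
\item The $H^4$ terms vanish for large $j$, and they are free $P$-modules generated in weights at most $4r-8\le4m-4$. They contribute $(1-q^{-1})\Pi(q)/(1-q)^{8m}$ for a Laurent polynomial $\Pi$ of degree at most $4m-4$.
\item Replacing $\Gamma_0$ by $W_0$ contributes $-(1-q^{-1})K_L(q)/(1-q)^{8m}$.
\end{itemize}
Multiplying by $(1-q)^{7m+3}$ gives
\[H_{v,w}(q)=(1+q)(1+q+q^2)^m+\frac{K_L(q)-\Pi(q)}{q(1-q)^{m-4}}.\]
By Lemma \ref{elbows}, this has degree $(6m-4)-(m-3)=5m-1$.

For the regularity, let $T_+$ be the sum of the terms with $j\ge1$ in \eqref{filt}, and put $F=\bigoplus_{j\ge1}\Gamma_j/\Gamma_{j-1}$. Lemma \ref{cohom} gives exact sequences of graded $P[C]$-modules
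\begin{gather*}
0\to T_+\to T\to W_0\to0,\qquad0\to W_0\to\Gamma_0\to L\to0,\\
0\to L(1)\to T_+\to F\to0,
\end{gather*}
where $C$ acts as zero on $W_0$, $\Gamma_0$ and $L$.

To bound $\Reg\Gamma_0$ and $\Reg F$, we use a consequence of the long exact sequence for $\operatorname{Tor}$. If a module is built by exact triangles from modules $G_s$ placed in homological degrees $h_s$, then its regularity is at most $\max_s(\Reg G_s-h_s)$.

The Koszul resolution builds $\Gamma_0$ from $P$ and from the modules $H^4(\cK_r)$, the latter in homological degree $r-4$. So
\[\Reg\Gamma_0\le\max_{r\le m+1}\big((4r-8)-(r-4)\big)=3m-1.\]

For $j\ge1$, Lemma \ref{cohom} shows that $\Gamma_j/\Gamma_{j-1}=H^0(Y_\infty,\cO(j))$ and that the higher cohomology vanishes. Use the Koszul resolution of $Y_\infty\subset\mathbb P^3_P$, whose equations have degrees $2,3,\ldots,3$ in $P[C]$, and sum over $j\ge1$. Its $H^0$ terms are the ideal $(C)$ for $r=0$, and free $P[C]$-modules generated in degrees at most $3r$ for $r\ge1$. They lie in homological degree $r$. Its $H^3$ terms lie in homological degree $r-3$ and have finite filtrations by free $P$-modules generated in degrees at most $3r-4$. Hence $\Reg F\le2m+2$.

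Since $\Reg L=4m+2>\Reg\Gamma_0$, the second sequence gives $\Reg W_0=4m+3$. The third gives $\Reg T_+\le4m+1$. The first then gives $\Reg T=4m+3$.
\end{proof}

\begin{example}
For $m=5$, we obtain the following pair in $S_{14}$:
\[v=2\;1\;12\;11\;10\;9\;8\;7\;6\;5\;4\;3\;14\;13,\qquad w=14\;12\;13\;10\;11\;8\;9\;6\;7\;4\;5\;2\;3\;1.\]
Here $\Reg R_{v,w}=23$, while $\deg H_{v,w}=24$.
\end{example}

\end{document}
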